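\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nn}{\nonumber}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Certified solution of the one-dimensional Anderson model with arbitrary disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density-of-states of a chain with random potentials and hoppings can be expressed through a linear integral equation, recently put forward by Evnin as a computational tool. For general disorder, its derivation is heuristic and its numerical solution has no error control. Here, the equation is proved to have a unique solution at every real energy for any disorder with finite logarithmic moments, discrete disorder included, apart from Dyson's critical point. A stationary functional then gives both the localization length and the integrated density-of-states, with an explicit error bound quadratic in the residual. Every orthogonal truncation is stable. With $M$ Laguerre functions, the error is $O(e^{-cM^{1/3}})$ for Gaussian disorder and $O(e^{-c\log^2M})$ for box disorder. For boxes of half-width larger than the hopping, the solution is shown to converge at exactly the latter rate.
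\end{abstract}

\maketitle

A particle hopping along a chain with random on-site energies is the basic example of Anderson localization \cite{anderson}. Its qualitative behavior is well understood. Its density-of-states (DoS) and localization length, on the other hand, are known in closed form only for special disorder, and are otherwise usually estimated by sampling.

Let $H$ be a real symmetric tridiagonal $L\times L$ matrix with independent entries, where $v_n=H_{nn}$ has distribution $h$ and $t_n=H_{n,n+1}$ has distribution $g$. Write $\av{\cdots}$ for the disorder average and put $\tilde h(r)=\av{e^{-ivr}}$, $\chi(r)=\tilde h(r)e^{iEr}$. The prescription of Evnin \cite{Evnin}, whose unknown is $\Psi_*=\sqrt\chi\,\phi$, is to solve
\beq\label{inteq}
\phi(r)=-\int_0^\infty\! dr'\,\av{J_0(2t\sqrt{rr'})}\,\del_{r'}[\chi(r')\phi(r')]
\eeq
with $\phi(0)=1$, and to read off the DoS as
\beq\label{rho}
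\rho(E)=\frac1\pi\Re\int_0^\infty\! dr\,\chi(r)\,\phi^2(r).
\eeq
The derivation assumes that high powers of a transfer operator act as a projector, and this remains an assumption in the later review \cite{review}. The numerical solution in \cite{Evnin} is validated against histograms.

This Letter proves that (\ref{inteq}) is uniquely solvable for essentially arbitrary $h$ and $g$, and that (\ref{rho}) is correct whenever its integral converges absolutely. Since the DoS need not exist for discrete disorder \cite{ST}, we also give a formula that needs no such proviso. It yields the integrated DoS and the localization length from the solution at one energy, with no Thouless integral \cite{thouless} over the spectrum. Any approximate solution then comes with an explicit error bar, Eq.~(\ref{cert}). Finally, we give a truncation that always converges, and does so faster than any power of its size for all the distributions treated numerically in \cite{Evnin}.

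Several earlier works are close to this one. For constant hopping and suitably decaying $\tilde h$, Campanino and Klein \cite{CK} put the supersymmetric transfer operator on a rigorous footing. Dinh, Kaufmann and Wu \cite{DKW} proved the existence of a spectral gap for random M\"obius maps under logarithmic moments, using the conformally invariant norm that we also use. A spectral gap need not survive truncation, however, and we require an explicit estimate that does. Kirkman and Pendry \cite{KP} computed the DoS and localization length from an infinite matrix obtained by analytic continuation. The rapidly convergent rigorous algorithms for Lyapunov exponents \cite{Pollicott,JM} require an invariant cone, which confines them to energies outside the spectrum. We know of no earlier proof of superpolynomial convergence inside the spectrum. The supplemental material below gives further attributions and the proofs of the convergence rates.\vspace{1mm}

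{\it The transfer operator and its fixed point.}---
Signs of the hoppings can be gauged away, so take $t>0$. The distributions need not have densities. We assume only
\beq\label{logmom}
\av{\log(1+|v|)}+\av{|\log t|}<\infty.
\eeq
Let $\Hs=L^2((0,\infty),dr/r)$, with the {\it bilinear} form $(\psi,\psi')=\int\psi\psi'\,dr/r$ and norm $\|\psi\|^2=(\bar\psi,\psi)$. The Laguerre functions
\beq
\ell_n(r)=-\frac{2r}{\sqrt n}\,e^{-r}L^{(1)}_{n-1}(2r),\qquad n\ge1,
\eeq
form a real orthonormal basis. For $\Im w>0$, their generating function reads
\beq\label{udef}
u_w\equiv e^{iwr}-e^{-r}=\sum_{n\ge1}\frac{\zeta(w)^n}{\sqrt n}\,\ell_n,\quad \zeta(w)\equiv\frac{w-i}{w+i}.
\eeq
Hence the $u_w$ span a dense subspace, $\|u_w\|^2=-\log(1-|\zeta(w)|^2)$, and
\begin{align}
(u_w,u_y)={}&\log(w+i)+\log(y+i)\nn\\
&-\log(w+y)-\log 2i,\label{gram}
\end{align}
with all phases taken in $[0,\pi]$.

To each $\psi\in\Hs$ attach the analytic function $G(w)=(\psi,u_w)$. By (\ref{udef}),
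\beq\label{dirichlet}
\|\psi\|^2=\frac1\pi\int_{\Im w>0}\!d^2w\,|G'(w)|^2.
\eeq
Let $\ga$ be a M\"obius map of the upper half-plane into itself. Changing variables in (\ref{dirichlet}) shows that $G(w)\mapsto G(\ga w)-G(\ga i)$ is a contraction, and is unitary if $\ga$ is real. The same holds for its transpose $U_\ga$, which acts as
\beq\label{Udef}
U_\ga u_w=u_{\ga w}-u_{\ga i},\qquad U_{\ga}U_{\ga'}=U_{\ga\ga'}.
\eeq
For a translation $w\mapsto w+s$, this is multiplication by $e^{isr}$. For the inversion $y\mapsto-t^2/y$, call it $B_t$. It is symmetric, since (\ref{gram}) gives
$$
\exp\,(B_tu_w,u_y)=\frac{(w+it^2)(y+it^2)}{(wy-t^2)(1+t^2)}.
$$

At fixed $t$, the Bessel transform in (\ref{inteq}) sends $e^{iyr}$ to $e^{-it^2r/y}$. It thus sends $e^{-r}+\psi$ to $e^{-t^2r}+B_t\psi$ for a dense set of $\psi$, and we extend it to all of $\Hs$ by continuity. Writing
\beq
\phi=e^{-r}+f,\qquad \chi\phi=e^{-r}+k,
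\eeq
we express the condition $\phi(0)=1$ as $f\in\Hs$, and (\ref{inteq}) becomes
\beq\label{system}
k=a+Af,\qquad f=b+Bk.
\eeq
Here $A$ is multiplication by $\chi$, and $B=\av{B_t}$. Both are symmetric contractions. The vectors $a=\av{u_{E-v+i}}=(\chi-1)e^{-r}$ and $b=\av{u_{it^2}}$ lie in $\Hs$ by (\ref{logmom}). Eliminating $f$ gives $(1-K)k=a+Ab$, where
\beq\label{Kdef}
K\equiv AB=\av{U_\ga},\qquad \ga y\equiv E-v-t^2/y.
\eeq

We now show that no vector is nearly preserved by most of the $U_\ga$. For $\|\psi\|=1$, the integrand of (\ref{dirichlet}) defines a probability measure $\mu$ on the half-plane. The measure attached to $U_\ga^T\psi$ gives a set $\Sigma$ the mass $\mu(\ga\Sigma)$. Put
$$
\ep_\ga^2\equiv1-|(\bar\psi,U_\ga^T\psi)|^2.
$$
The difference of the rank-one projectors on $\psi$ and $U_\ga^T\psi$ has eigenvalues $\pm\ep_\ga$ and $0$. Therefore
\beq\label{TV}
|\mu(\ga\Sigma)-\mu(\Sigma)|\le\ep_\ga\quad\text{for all }\Sigma.
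\eeq
This also holds for $\ga^{-1}$, and the errors add under composition.

The map $\ga$ sends the region $|y|\ge t$ into $|y-E+v|\le t$. By (\ref{TV}), there are thus two vertical strips of width $2t$ whose masses add up to at least $1-\ep_\ga$. Suppose now that a translation by a distance $s$ changes all masses by at most $\eta$. A vertical strip of width $s$ is the difference between a set $\{\Re y<x\}$ and its translate, so its mass is at most $\eta$. Covering the two wide strips with narrow ones gives
\beq\label{cover}
1\le\ep_\ga+2(1+2t/s)\,\eta.
\eeq

There are two ways to produce translations. First, let $\ga'$ be $\ga$ with $v$ replaced by an independent copy $v'$. Then $\ga\ga'^{-1}$ translates by a distance $s_1=|v-v'|$. We can take $\eta=\ep_\ga+\ep_{\ga'}$, and (\ref{cover}) gives $\ep_\ga+\ep_{\ga'}\ge s_1/(3s_1+4t)$.

Second, let $\ga'$ be $\ga$ with $t$ replaced by an independent copy $t'$. Then $\ga'^{-1}\ga$ dilates by $t'^2/t^2$ about $0$, while $\ga\ga'^{-1}$ dilates by $t^2/t'^2$ about $E-v$. Applied in this order, they translate by a distance $s_2=|(E-v)(1-t^2/t'^2)|$. Now $\eta=2(\ep_\ga+\ep_{\ga'})$, and $\ep_\ga+\ep_{\ga'}\ge s_2/(5s_2+8t)$.

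In both cases $\av{(\ep_\ga+\ep_{\ga'})^2}\le4\av{\ep_\ga^2}$, while $|(\bar\psi,K^T\psi)|\le1-\av{\ep_\ga^2}/2$. Replacing $\psi$ by $\bar\psi$, we have proved that
\beq\label{gap}
|(\bar\psi,K\psi)|\le(1-\de)\|\psi\|^2\quad\text{for all }\psi\in\Hs,
\eeq
\beq\label{delta}
\de\equiv\frac18\max\left\{\Big\langle\frac{s_1^2}{(3s_1+4t)^2}\Big\rangle,\Big\langle\frac{s_2^2}{(5s_2+8t)^2}\Big\rangle\right\}.
\eeq
The number $\de$ vanishes in just two cases: the chain without disorder, and pure hopping disorder at $E=v$, which is Dyson's critical point \cite{Dyson}. We exclude these from now on. For $t=1$ and weak potentials of variance $\sigma^2$, one has $\de\simeq\sigma^2/64$ at every energy.

By (\ref{gap}), $\Re(\bar\psi,(1-K)\psi)\ge\de\|\psi\|^2$, so $1-K$ is invertible by the Lax--Milgram lemma. Berger's inequality \cite{Pearcy} states that a bound of the form (\ref{gap}) passes to $K^n$ with constant $(1-\de)^n$, and the operator norm is at most twice this constant. Thus
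\beq\label{inverse}
\|(1-K)^{-1}\|\le1/\de,\qquad\|K^n\|\le2(1-\de)^n.
\eeq
Equation (\ref{inteq}) therefore has exactly one solution with $f\in\Hs$, and iteration converges to it exponentially.\vspace{1mm}

{\it Localization length and eigenvalue counting.}---
The integrated DoS is $N(E)=\lim\av{\#\{E_n\le E\}}/L$, where $E_n$ are the eigenvalues of $H$. The inverse localization length is $\lambda(E)=\lim\av{\log\|\mathsf P\|}/L$, where $\mathsf P=\mathsf V_L\mathsf T_{L-1}\mathsf V_{L-1}\cdots\mathsf T_1\mathsf V_1$ and
$$
\mathsf V_n=\begin{pmatrix}E-v_n&-1\\1&0\end{pmatrix},\qquad
\mathsf T_n=\begin{pmatrix}1/t_n&0\\0&t_n\end{pmatrix}.
$$
Let $D(\alpha,\beta)$ be the determinant of $E-H$ with $\alpha$ and $\beta$ added to its first and last diagonal entries. Gaussian elimination gives $D=y_1\cdots y_{L-1}(y_L+\beta)$, with
\beq\label{riccati}
y_n=E-v_n+w_{n-1},\quad w_n=-t_n^2/y_n,\quad w_0=\alpha.
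\eeq
Set $\alpha=\beta=i$, so that all $y_n$ and $w_n$ lie in the upper half-plane, and define
$$
\Lambda_L\equiv\sum_{n<L}\log y_n+\log(y_L+i).
$$

The real part of $\Lambda_L$ measures $\lambda$. Indeed, (\ref{riccati}) gives $D/\prod t_n=(1,\beta)\,\mathsf P\,(1,-\alpha)^T$. Since $\det\mathsf P=1$, it follows that $|D(i,i)|^2/\prod t_n^2=\operatorname{Tr}\mathsf P^T\mathsf P+2$.

The imaginary part counts eigenvalues. Move first $\alpha$ and then $\beta$ along straight segments from $i$ to generic real values. As $D$ is affine in each variable and does not vanish on the way, each move changes its phase by less than $\pi$. At the end, the phase is $\pi$ times the number of negative pivots. By Sylvester's law, this is the number of negative eigenvalues of a rank-two perturbation of $E-H$. Hence $|\Im\Lambda_L-\pi\#\{E_n>E\}|\le4\pi$.

Next, (\ref{gram}) and $y_n(w_n+i)=i(y_n+it_n^2)$ give
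\begin{align}
\Lambda_{n+1}-\Lambda_n={}&\log(E-v_{n+1}+2i)+\log\frac{1+t_n^2}4\label{incr}\\
&-(u_{E-v_{n+1}+i},u_{w_n})-(u_{it_n^2},u_{y_n}).\nn
\end{align}
(The branches agree at $y_n=i$, and so everywhere.) In each bilinear term, the two factors are independent. By (\ref{Udef}), $\av{u_{w_n}}=b+B\av{u_{y_n}}$ and $\av{u_{y_{n+1}}}=a+A\av{u_{w_n}}$, so by (\ref{inverse}) these averages converge to $f$ and $k$. Averaging (\ref{incr}) and summing over $n$, we find that
\beq
\Omega(E)\equiv\lambda(E)+\av{\log t}+i\pi[1-N(E)]
\eeq
is given by
\begin{align}
\Omega&=\Omega_0-(a,f)-(b,k),\label{Omega}\\
\Omega_0&\equiv\av{\log(E-v+2i)}+\av{\log[(1+t^2)/4]}.\nn
\end{align}
This holds at every real energy with $\de>0$, for any disorder obeying (\ref{logmom}).\vspace{1mm}

{\it Error control and the density-of-states.}---
Take any trial function $\hat k\in\Hs$. Form $\hat f=b+B\hat k$, the residual $R=a+A\hat f-\hat k$, and the corrected estimate
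\beq\label{Sdef}
S[\hat k]\equiv\Omega_0-(a,\hat f)-(b,\hat k)-(\hat f,R).
\eeq
The error $d=k-\hat k$ obeys $(1-K)d=R$ and $f-\hat f=Bd$. Since $A$ and $B$ are symmetric, (\ref{system}) gives $(1-K^T)f=b+Ba$, and so $(b+Ba,d)=(f,R)$. Subtracting (\ref{Sdef}) from (\ref{Omega}), we get
$$
\Omega-S[\hat k]=-(b+Ba,d)+(\hat f,R)=-(Bd,R).
$$
With (\ref{inverse}), this yields
\beq\label{cert}
\big|\Omega(E)-S[\hat k]\big|\le\frac{\|R\|^2}{\de},\qquad\|k-\hat k\|\le\frac{\|R\|}\de.
\eeq
The right-hand sides involve only the trial function and the disorder distributions. They certify $\lambda$ and $N$ at once, however $\hat k$ was obtained.

The same inequality proves (\ref{rho}). Use the exact solution at energy $E$ as the trial function at $E+\Delta$, so that $R=(e^{i\Delta r}-1)\chi\phi$. By Frullani's integral, $\Omega_0$ changes by $-\int(e^{i\Delta r}-1)\chi e^{-2r}dr/r$. Collecting the terms in (\ref{Sdef}), we obtain
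\begin{align}
&\Big|\Omega(E+\Delta)-\Omega(E)+\int\frac{dr}r\,(e^{i\Delta r}-1)\chi\phi^2\Big|\nn\\
&\qquad\le\frac1{\de(E+\Delta)}\int\frac{dr}r\,|e^{i\Delta r}-1|^2\,|\chi\phi|^2.\label{diff}
\end{align}
Suppose $\int|\chi\phi^2|\,dr<\infty$. We have $|\chi|\le1$, $\de$ is continuous in $E$, and $|e^{i\Delta r}-1|^2/|\Delta|r$ is bounded and tends to $0$ with $\Delta$. By dominated convergence, the right-hand side of (\ref{diff}) is $o(\Delta)$ and
\beq
\Omega'(E)=-i\int_0^\infty\!dr\,\chi\phi^2.
\eeq
The imaginary part says that $\rho=N'$ exists at $E$ and equals (\ref{rho}).

Absolute convergence is automatic if $h_*\equiv\sup_r r|\tilde h(r)|$ is finite, as it is for every density of bounded variation. In this case, let $\hat\rho$ be (\ref{rho}) evaluated on $\hat\phi=e^{-r}+\hat f$. We have $\phi^2-\hat\phi^2=Bd\,(2e^{-r}+2\hat f+Bd)$ and $\|re^{-r}\|=1/2$, so the Cauchy--Schwarz inequality gives
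\beq\label{certrho}
|\rho-\hat\rho|\le\frac{\|R\|}{\pi\de}\Big(1+2h_*\|\hat f\|+h_*\frac{\|R\|}{\de}\Big).
\eeq

{\it A fully solvable case.}---
The Lloyd model provides a check. Here $t=1$ and $\chi=e^{i(E+iW)r}$, so $A$ represents a translation by $E+iW$. Let $y$ solve $y+1/y=E+iW$ with $\Im y>0$. Then $k=u_y$, $f=u_{-1/y}$ solves (\ref{system}), and (\ref{gram}) turns (\ref{Omega}) into $\Omega=\log y$. This is the known result $2\cosh\Omega=E+iW$.\vspace{1mm}

{\it Numerical implementation.}---
We replace the power series matching of \cite{Evnin} by an orthogonal projection $\Pi$ onto any finite-dimensional subspace of $\Hs$, and solve
\beq\label{galerkin}
\hat k=\Pi\,(a+Ab+K\hat k).
\eeq
The bound (\ref{gap}) is inherited by $\Pi K\Pi$. The system is thus always uniquely solvable, with condition number at most $2/\de$ in an orthonormal basis.

Let $\tau=\|(1-\Pi)k\|$ be the best accuracy that the subspace allows. Since $\|Kd\|\le\|d\|$, $\Pi R=0$ and $(1-\Pi)d=(1-\Pi)k$,
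$$
\|R\|^2=\|d-Kd\|^2\le2\Re(\bar d,R)\le2\tau\|R\|.
$$
Together with $\tau\le\|d\|$ and (\ref{cert}), this gives
\beq\label{quasi}
\de\tau\le\|R\|\le2\tau,\qquad|\Omega-S[\hat k]|\le4\tau^2/\de.
\eeq

The natural subspace is spanned by $\ell_1,\dots,\ell_M$. By (\ref{udef}) and (\ref{Udef}), the matrix to be used is
\beq\label{Kmn}
K_{mn}=\sqrt{n/m}\;[\zeta^n]\,\av{\zeta(\ga y)^m},
\eeq
where $[\zeta^n]$ extracts a Taylor coefficient in $\zeta=\zeta(y)$. For $t=1$, one has $\zeta(-1/y)=-\zeta(y)$, so that $b=0$ and $K_{mn}=(-1)^n(\ell_m,\chi\ell_n)$. For the box distribution on $[-W,W]$, these entries are rational functions of $E$ and $W$.

Write $\tau(M)$ for $\tau$ in this subspace. It always tends to zero, because $k\in\Hs$. The following rates are proved in the supplemental material. The positive constants $c,C$ may depend on $h$, $g$ and $E$.

(i) If $v$, $t$ and $1/t$ are bounded, as for Bernoulli disorder, then $\tau(M)\le CM^{-c}$. If also $\tilde h(r)\to0$ at infinity, as for any density, then $\tau(M)$ decays faster than every power. If moreover $|\tilde h(r)|\le Cr^{-c}$, as for the box, then
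\beq\label{boxrate}
\tau(M)\le Ce^{-c\log^2M}.
\eeq

(ii) If $|\tilde h(r)|\le Ce^{-cr}$, and the tails of $v$ and $t$ are at most Gaussian, then
\beq\label{gaussrate}
\tau(M)\le Ce^{-cM^{1/3}}.
\eeq
This covers Gaussian potentials and their finite mixtures, with constant or Gaussian hoppings.

(iii) For any disorder obeying (\ref{logmom}), let $\hat k$ instead be the mean of $u_{y_n}$ over $M$ independent chains of length $n=1+\lceil\de^{-1}\log M\rceil$. Then the error bar $\|R\|^2/\de$ has expectation at most $C\log M/M$. This improves on the usual sampling error $M^{-1/2}$, at the price of summing over pairs of samples in (\ref{Sdef}).

(iv) For the box with $t=1$ and $W>1$, the rate (\ref{boxrate}) is sharp. At every energy and for all large $M$,
\beq\label{lower}
\tau(M)\ge e^{-C\log^2M}.
\eeq
This bounds the error of $\hat k$ and the residual from below. It does not exclude further cancellations in the error of $S$.

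By (\ref{certrho}) and (\ref{quasi}), accuracy $\varepsilon$ in $\lambda$, $N$ and $\rho$ is reached with $M=O(\log^3(1/\varepsilon))$ for Gaussian disorder. For the box, $M=\exp O(\sqrt{\log(1/\varepsilon)})$ suffices, which is smaller than any power of $1/\varepsilon$. One need not know the constants in these rates, since $M$ can be increased until the error bars (\ref{cert}) and (\ref{certrho}) are small enough.\vspace{1.5mm}

In conclusion, the integral equation (\ref{inteq}) determines the localization length and the integrated DoS of a chain with arbitrary independent disorder obeying (\ref{logmom}), away from Dyson's critical point, and it can be solved to any prescribed accuracy with a certificate. Everything rests on the explicit inequality (\ref{gap}), which survives truncation. The results are analytic, and no numerical runs are reported here. A stationary functional like (\ref{Sdef}) can be expected for block-tridiagonal matrices as well. The proof of (\ref{gap}), however, uses conformal invariance in one complex variable, and a substitute for it on strips remains to be found.

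\onecolumngrid

\subsection*{Relation to earlier work}

Linear integral equations for disordered chains go back to Dyson and Schmidt \cite{Dyson,Schmidt}, and (\ref{inteq}) is the Fourier transform of the stationarity condition for (\ref{riccati}). Combining $\lambda$ and $N$ into one complex quantity is standard \cite{CT}. Smoothness of $N$ and of the stationary distribution for sufficiently regular $h$ was proved in \cite{ST,CK,KS}, and random hoppings were treated supersymmetrically in \cite{Const}. The qualitative smoothness behind (i) is thus largely known. The contributions here are the stable truncation, the error bars, the rates (\ref{boxrate}) and (\ref{gaussrate}), and the matching lower bound.

The idea that averaging a unitary representation of $SL(2,\mathbb R)$ produces a gap is classical. Shubin, Vakilian and Wolff \cite{SVW} used it quantitatively for Bernoulli disorder, and its conformally invariant version is that of \cite{DKW}. The matrix (\ref{Kmn}) propagates the moments of a reflection amplitude, in the spirit of \cite{KP}. The functional (\ref{Sdef}) is modeled on the Bethe free energy, whose stationarity is familiar from the cavity method \cite{MP}. The estimate (\ref{quasi}) is a variant of C\'ea's lemma \cite{Cea}. Rigorous discretizations of transfer operators include Ulam's method for random matrix products \cite{FA} and spectral methods for expanding maps \cite{Wormell}.

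\subsection*{Upper bounds on the truncation error}

Let $Q_M$ project on the $\ell_m$ with $m>M$, so that $\tau(M)=\|Q_Mk\|$. Here $M$ may be any positive real number, and $c,C$ may change from line to line. By (\ref{Udef}), the affine maps $\psi\mapsto u_{\ga i}+U_\ga\psi$ compose in the same way as the maps $\ga$.

{\it Two steps at complex energy.}--- Consider
\beq\label{Gamma}
\Gamma w=E-v'+i\ep'+w',\qquad w'=-\frac{t^2}{E-v+i\ep''+w},\qquad 0<\ep\le\ep',\ep''\le1,
\eeq
and suppose $|v'|,t\le X$ with $X\ge1$. Then $\Im w'\ge\ep|w'|^2/X^2$. Hence $\Im\Gamma w\ge\ep(1+|w'|^2/X^2)$, while $|\Gamma w+i|^2\le CX^2(1+|w'|^2/X^2)$. Since $1-|\zeta(y)|^2=4\Im y/|y+i|^2$, the whole half-plane is mapped into a disk $|\zeta|\le\xi$ with $1-\xi^2=c\ep/X^2$. By (\ref{udef}) and (\ref{dirichlet}), both $|(\ell_m,u_{\Gamma i})|$ and $\|U_\Gamma^T\ell_m\|$ are then at most $\xi^m$. Summing the squares over $m>M$ gives
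\beq\label{twostep}
\|Q_Mu_{\Gamma i}\|+\|Q_MU_\Gamma\|\le CX\ep^{-1/2}e^{-c\ep M/X^2}.
\eeq

{\it Proof of} (i).--- Fix $j$, and let $\ga$ now denote a composition of $j$ independent maps (\ref{Kdef}). Then $K^j=\av{U_\ga}$ and $k=\av{u_{\ga i}}+K^jk$. These maps range over a compact set of real M\"obius maps, so they all send $|\zeta|\le1/2$ into one disk $|\zeta|\le\xi<1$. Cauchy's estimate gives $|(\ell_m,u_{\ga i})|\le\xi^m$ and $|(U_\ga)_{mn}|\le2^n\xi^m$ for $n\le m$. Choose $0<\theta<1$ with $2^\theta\xi<1$. Splitting $k$ on the right-hand side into its components with $n\le\theta M$ and $n>\theta M$, we get
\beq\label{recursion}
\tau(M)\le Ce^{-cM}+\|Q_MK^j\|\,\tau(\theta M).
\eeq
Let $\Phi$ be a positive continuous function with $e^{-cM}=O(\Phi(M))$, such that $\|Q_MK^j\|\,\Phi(\theta M)\le\Phi(M)/2$ for large $M$. Induction over the scales $\theta^{-n}$ in (\ref{recursion}) then shows that $\tau=O(\Phi)$.

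For the first claim, choose $j$ with $\|K^j\|\le1/4$, which is possible by (\ref{inverse}). Then take $\Phi=M^{-\nu}$ with $\theta^{-\nu}=2$.

For the other two claims, take $j=2$ and compare $A$ with $A_\ep=e^{-\ep r}A$. We have $\|A-A_\ep\|=\omega(\ep)\equiv\sup_r|\tilde h(r)|(1-e^{-\ep r})$. The operator $A_\ep BA_\ep$ is an average of operators $U_\Gamma$ as in (\ref{Gamma}), with $X$ fixed. Since $K^2=(ABA)B$, the bound (\ref{twostep}) with $\ep=M^{-1/2}$ gives
\beq
\|Q_MK^2\|\le2\,\omega(M^{-1/2})+CM^{1/4}e^{-c\sqrt M}.
\eeq
If $\tilde h\to0$, the right-hand side tends to zero, and $\Phi=M^{-\nu}$ is admissible for every $\nu$. If $\tilde h$ decays as a power, then $\omega(\ep)$ is bounded by a positive power of $\ep$, and $\|Q_MK^2\|\le M^{-\nu}$ for some $\nu>0$ and all large $M$. The function $\Phi=e^{-c'\log^2M}$ obeys $\Phi(\theta M)\le M^{2c'\log(1/\theta)}\Phi(M)$, so it is admissible for small $c'$. This proves (\ref{boxrate}).

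{\it Proof of} (ii).--- We extrapolate from complex energies. Let $|\tilde h(r)|\le Ce^{-c_0r}$ with $c_0\le1$. For an integer $J\ge2$, put $\ep=c_0/J$ and
\beq
\chi_J\equiv\chi\,[1-(1-e^{-\ep r})^J]=\sum_{j=1}^J\beta_j\,\chi\,e^{-j\ep r},\qquad\sum_j\beta_j=1,\qquad\sum_j|\beta_j|\le2^J.
\eeq
Then $|\chi_J|\le1$ and $|\chi-\chi_J|\le Ce^{-c_0r}(\ep r)^J\le Ce^{-J}\min(1,r)$. The map $\psi\mapsto a+A\psi$ multiplies $e^{-r}+\psi$ by $\chi$ and subtracts $e^{-r}$. Replacing $\chi$ by $\chi_J$ therefore changes its value by at most $Ce^{-J}(1+\|\psi\|)$ in norm, and keeps it 1-Lipschitz. Make this replacement in both places in the identity $k=a+A(b+B(a+Af))$. Since the $\beta_j$ sum to one, they can be pulled through affine maps, and we find
\beq
\Big\|k-\sum_{j,j'}\beta_j\beta_{j'}\av{u_{\Gamma i}+U_\Gamma f}\Big\|\le Ce^{-J},
\eeq
where $\Gamma$ is (\ref{Gamma}) with $\ep'=j'\ep$ and $\ep''=j\ep$.

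On the event $|v'|,t\le X$, we apply (\ref{twostep}). The complementary event has probability at most $Ce^{-cX^2}$. Moreover $\|u_{\Gamma i}\|\le\|u_{E-v'+i+i\ep'}\|+\|u_{it^2}\|+\|u_{E-v+i+i\ep''}\|$, which has a uniformly bounded second moment by (\ref{logmom}). The Cauchy--Schwarz inequality then gives
\beq
\tau(M)\le Ce^{-J}+C\,4^J\left(e^{-cX^2}+X\sqrt J\,e^{-cM/(JX^2)}\right).
\eeq
Take $X^2$ to be a large multiple of $J$, and then $J$ to be the integer part of a small multiple of $M^{1/3}$. Every term is then $O(e^{-J})$, which proves (\ref{gaussrate}).

{\it Proof of} (iii).--- If $y$ is at hyperbolic distance $x$ from $i$, then $\|u_y\|^2=2\log\cosh(x/2)$, which lies between $x-\log4$ and $x$. Each map in (\ref{riccati}) is a hyperbolic isometry, and by (\ref{logmom}) the distance by which it moves $i$ has a finite mean. The triangle inequality gives $\av{\|u_{y_n}\|^2}\le Cn$. Also, $\|\av{u_{y_n}}-k\|\le C(1-\de)^{n-1}\le C/M$ by (\ref{inverse}). By independence of the chains, $\av{\|\hat k-k\|^2}\le Cn/M+C/M^2$. The claim follows from $\|R\|\le2\|\hat k-k\|$.

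\subsection*{Lower bound for the box distribution}

We prove (iv) by showing that the derivatives of the stationary distribution grow as $e^{cn^2}$. Let $t=1$ and $W>1$, and write $k_m=(\ell_m,k)$ and $f_m=(\ell_m,f)=(-1)^mk_m$.

{\it Stationary densities.}--- Start (\ref{riccati}) from a standard Cauchy variable $w_0$ in place of $i$. All $y_n$ and $w_n$ become real, while the moments of $\zeta(y_n)$ and $\zeta(w_n)$ are unchanged, by the Poisson formula. Their laws on the unit circle thus converge, and the limits have Fourier coefficients $\sqrt m\,k_m$ and $\sqrt m\,f_m$. By (\ref{boxrate}), the limits have smooth densities. The corresponding densities $p(y)$ and $q(w)$ on the real line vanish at infinity and have bounded derivatives of all orders. By (\ref{riccati}), they obey
\beq
p(y)=y^{-2}q(-1/y),\qquad2Wp'(y)=q(y-E+W)-q(y-E-W).
\eeq
The second equation telescopes in either direction:
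\beq\label{telescope}
q(x)=\mp2W\sum_{l\ge0}p'\big(x+E\pm(2l+1)W\big).
\eeq
If the sign in the argument is that of $x+E$, the $l$th argument has modulus at least $(2l+1)W$.

{\it The density $q$ is not bounded and analytic in any strip.}--- Suppose that it is, for $|\Im x|<\kappa$, and fix $1<W'<W$. Then $p(y)=y^{-2}q(-1/y)$ is analytic and $O(|y|^{-2})$ for $|\Re y|>W'$, $|\Im y|<W'^2\kappa$. By Cauchy's estimate, so is $p'$ in a slightly smaller region. The two series (\ref{telescope}) then continue $q$ boundedly to two half-strips of half-width $W'\kappa$, which overlap near $\Re x=-E$. The continuations agree on the real axis, and hence on the overlap. The strip has thus widened by a factor $W'$, and we can repeat until $\kappa>1$. At that point the bounds on $p$ hold on the full half-planes $|\Re y|>W'$, and (\ref{telescope}) makes $q$ a bounded entire function. It is then constant, which is impossible for a probability density.

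{\it Growth of derivatives.}--- Let $Z$ be the distribution function with $Z'=q$, and put $z_n=\sup_x|Z^{(n)}(x)|/n!$ for $n\ge1$. We have $p(y)=\del_yZ(-1/y)$. Expanding $-1/(y+\eta)=-1/y+\eta y^{-2}/(1+\eta/y)$ in $\eta$ gives
$$
\frac{|p^{(n)}(y)|}{(n+1)!}\le\sum_{j=1}^{n+1}\binom n{j-1}z_j\,|y|^{-n-1-j}.
$$
Differentiate (\ref{telescope}) $n-1$ times, which this bound permits, and choose the sign as above. Using $\sum_l(2l+1)^{-3}<2$, we get
\beq\label{zrec}
z_n\le4(n+1)\sum_{j=1}^{n+1}\binom n{j-1}z_j\,W^{-n-j}.
\eeq
Choose $\beta$ so large that $\vartheta\equiv W^{-2}+(\beta W)^{-1}<1$. Call $n$ a record if $z_j\beta^{-j}\le z_n\beta^{-n}$ for all $j\le n$. There are arbitrarily large records. Otherwise $z_n\le C\beta^n$, and $q$ would be bounded and analytic in a strip.

At a record, the terms with $j\le n$ in (\ref{zrec}) add up to at most $4(n+1)(\beta/W)\vartheta^nz_n$, by the binomial theorem. For large $n$ this is less than $z_n/2$, so the term $j=n+1$ must supply the rest:
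\beq\label{growth}
z_{n+1}\ge\frac{W^{2n+1}}{8(n+1)}\,z_n.
\eeq
For large $n$ the factor exceeds $\beta$, so $n+1$ is again a record. Hence (\ref{growth}) holds for all large $n$. As $z_n>0$ at a record, it follows that $z_n\ge e^{cn^2}$ for all large $n$.

{\it Return to the Laguerre coefficients.}--- Integrating the Fourier series on the circle gives
$$
Z(x)=\text{const}+\frac1\pi\arctan x+\frac1\pi\Im\sum_{m\ge1}\frac{\bar f_m}{\sqrt m}\,\zeta(x)^m.
$$
Since $|\zeta(x)|^m\le3$ for $|\Im x|\le1/(2m)$, Cauchy's estimate gives $z_n\le1+2^n\sum_mm^n|k_m|$. On the other hand, (\ref{boxrate}) implies $\sum_mm^{2n}|k_m|^2\le e^{Cn^2}$. Splitting the first sum at $m=M$ and applying the Cauchy--Schwarz inequality to each part, we find for large $n$
\beq
e^{cn^2}\le\sum_mm^n|k_m|\le M^{n+1/2}\|k\|+e^{Cn^2}\tau(M).
\eeq
Take $n=\lceil C'\log M\rceil$, with $C'$ so large that the first term on the right is at most half of the left-hand side. Then $\tau(M)\ge e^{-Cn^2}/2$, which is (\ref{lower}).

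\end{document}
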